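\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The weak Asplund property of $C(K)$ and Stegall compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compact space $K$ is a Stegall compact if every minimal usco
mapping from a Baire space to $K$ is single-valued on a residual
set. We prove in ZFC that this property passes from $K$ to the dual
of $C(K)$ with the weak$^*$ topology. In particular, $C(K)$ is a
weak Asplund space for every Stegall compact $K$. We also prove that
a Stegall compact whose cardinality is below a Woodin cardinal is
fragmentable.
\end{abstract}

\section{Introduction}

A Banach space is {\it weak Asplund} if every continuous convex
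function on it is G\^ateaux differentiable on a residual set.
Stegall \cite{S} found a purely topological sufficient condition for
this. A completely regular space $Y$ belongs to {\it Stegall's class}
$\mathcal S$ if every minimal usco mapping from a Baire space to $Y$
is single-valued on a residual set. If $(X^*,w^*)\in\mathcal S$, then
the Banach space $X$ is weak Asplund. The compact members of
$\mathcal S$ are called {\it Stegall compacta}.

A space $Y$ is {\it fragmentable} if there is a metric on $Y$ for
which every nonempty subset of $Y$ has nonempty relatively open
subsets of arbitrarily small diameter. Fragmentable compacta belong
to $\mathcal S$. Ribarska \cite{R} proved that $(C(K)^*,w^*)$ is
fragmentable whenever the compact space $K$ is, so that $C(K)$ is
weak Asplund in this case.

Kalenda \cite{K1} showed, under additional axioms, that some
modifications of the double arrow space are non-fragmentable Stegall
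compacta. Kenderov, Moors and Sciffer \cite{KMS} carried out the
passage from $K$ to $C(K)^*$ for these particular compacta (see also
\cite{K2}). They obtained a Banach space whose dual is in
$\mathcal S$ but is not weak$^*$ fragmentable. Their hypothesis is
that there is an uncountable set $A\subseteq[0,1]$ such that every
continuous mapping from a Baire metric space to $A$ is constant on
some nonempty open set. Such a set exists in the constructible
universe \cite{NP}.

Todorcevic \cite{T}, in a study of generic continuity and selection
in the presence of large cardinals, proved that they exclude such
sets $A$. It is also known that the passage from $K$ to $C(K)^*$ can
fail for the larger class of weakly Stegall spaces \cite{MS2}.

This leaves two questions (see \cite{F,MS1,AK} for this circle of
problems). Is $C(K)$ weak Asplund, and is its dual in $\mathcal S$,
for every Stegall compact $K$? Can a non-fragmentable Stegall compact
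be constructed without additional axioms? To our knowledge, both have
remained open.

In Section 3 we answer the first question affirmatively in ZFC. One
step resembles an argument in Mykhaylyuk's work on $KC$-functions
\cite[Propositions 4.3 and 5.1]{My}. There, mutually distant objects
are selected while an open subset of a Baire space is shrunk. A
packing bound stops the selection, and finitely many objects then
serve a whole open set. We argue similarly with pieces of a varying
probability measure, with the total mass as the bound (Lemma 3.4).
This allows us to discard uncountably many meagre sets at once. The
pieces themselves are a topological form of a familiar construction,
forcing with open sets followed by forcing with a measure algebra.

In Section 4 we answer the second question negatively, provided that
a proper class of Woodin cardinals is consistent. Here the proof of Proposition 4.1 resembles another
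device from \cite[Theorem 3.1]{My}, a strategy which accumulates a
countable set of coordinates during a play. The idea that large
cardinals should close the gap between generic selection and
fragmentability is due to \cite{T}, the closest predecessor of this
part. The point of our theorem is that it covers arbitrary compacta.
The link between well-founded generic ultrapowers, games and Baire
spaces goes back to \cite{GJM,FK}.

\section{Terminology and an auxiliary proposition}

Compact spaces are nonempty and Hausdorff, and Banach spaces are
real. We write $P(K)$ for the compact space of Radon probability
measures on $K$ with the weak$^*$ topology, $\mu(\varphi)$ for
$\int\varphi\,d\mu$, and $\omega_\varphi(A)$ for the oscillation of a
function $\varphi$ on a set $A$.

A statement holds {\it for generic} $z\in Z$ if it holds outside a
meagre subset of $Z$. We use the Banach category theorem in the
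following form: a set which is meagre in each member of a family of
open sets with dense union is meagre.

An {\it usco} mapping is an upper semicontinuous mapping with
nonempty compact values. An usco mapping $\Phi$ from $Z$ to a
Hausdorff space $Y$ is minimal with respect to inclusion if and only
if it has the following property.

\begin{itemize}
\item[(M)] If $U\subseteq Z$ and $O\subseteq Y$ are open and
$\Phi(U)\cap O\ne\emptyset$, then $\Phi(V)\subseteq O$ for some
nonempty open $V\subseteq U$.
\end{itemize}

This criterion and the following facts can be found in
\cite[Chapters 3 and 5]{F}. The class $\mathcal S$ contains all
completely regular fragmentable spaces. It is stable under subspaces,
countable products, countable unions of closed subspaces and
continuous images of compact members. If $(X^*,w^*)\in\mathcal S$,
then every closed subspace of $X$ is weak Asplund. The space
$(X^*,w^*)$ is fragmentable if and only if its unit ball is.

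Let $\mathbb P$ be a partially ordered set. A {\it $\mathbb P$-tree}
is a rooted tree of height $\omega$ whose nodes $t$ carry labels
$p_t\in\mathbb P$, subject to two conditions:
\begin{itemize}
\item $p_s\le p_t$ for each immediate successor $s$ of $t$;
\item for each $q\le p_t$ there is an immediate successor $s$ of $t$
with $p_s\le q$.
\end{itemize}
A {\it support mapping} from $\mathbb P$ to a compact space $K$
assigns to each $p\in\mathbb P$ a nonempty closed set
$F(p)\subseteq K$ so that
\begin{itemize}
\item[(F1)] $q\le p$ implies $F(q)\subseteq F(p)$;
\item[(F2)] if an open set $O$ meets $F(p)$, then $F(q)\subseteq O$
for some $q\le p$.
\end{itemize}

The Stegall property enters both main proofs only through the next
proposition. The space of decreasing sequences in its proof is
modelled on that of Krom \cite{Kr}.

\begin{proposition}
Let $K$ be a Stegall compact, let $F$ be a support mapping from
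$\mathbb P$ to $K$, and let $p\in\mathbb P$. Then there is a
$\mathbb P$-tree with root labelled $p$ such that
$\bigcap_nF(p_{t_n})$ is a singleton for every infinite branch
$(t_n)$.
\end{proposition}

{\bf Proof.} Give $\mathbb P$ the discrete topology. The set $D$ of
all sequences $b=(b_n)$ with $b_{n+1}\le b_n$ is closed in
$\mathbb P^{\omega}$, so it is completely metrizable. For a nonempty
finite non-increasing sequence $t$, let $p_t$ be its last term and
let $[t]$ be the set of its extensions in $D$. The sets $[t]$ are
nonempty and form a base of $D$.

Put $\Psi(b)=\bigcap_nF(b_n)$. This is a nonempty compact set. If it
lies in an open set $O$, then so does some $F(b_n)$, and therefore
$\Psi([(b_0,\dots,b_n)])\subseteq O$. So $\Psi$ is usco. If
$\Psi([t])$ meets an open set $O$, then so does $F(p_t)$, and (F2)
gives $q\le p_t$ with $\Psi([t^\frown q])\subseteq O$. So $\Psi$ is
minimal. Hence there are dense open sets $G_1,G_2,\dots\subseteq D$
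such that $\Psi$ is single-valued on $\bigcap_nG_n$.

Take the one-term sequence $(p)$ as the root, on level $0$. Given a
node $t$ on level $n$, choose for each $q\le p_t$ a finite extension
$t_q$ of $t^\frown q$ with $[t_q]\subseteq G_{n+1}$. Declare these
sequences to be the immediate successors of $t$. This defines a
$\mathbb P$-tree. The union of an infinite branch $(t_n)$ is a point
$b\in\bigcap_nG_n$, and $\bigcap_nF(p_{t_n})=\Psi(b)$.
$\diamondsuit$

\section{Measures on Stegall compacta}

\begin{theorem}
If $K$ is a Stegall compact, then $P(K)$ is a Stegall compact.
\end{theorem}

{\bf Proof.} Let $\Phi$ be a minimal usco mapping from a nonempty
Baire space $Z$ to $P(K)$. For $A\subseteq Z\times K$ put
$A_z=\{x\in K:(z,x)\in A\}$. We call $A$ {\it negligible} if, for
generic $z$, the set $A_z$ is $\mu$-null for every $\mu\in\Phi(z)$.
The negligible sets form a $\sigma$-ideal.

We call $B\subseteq Z\times K$ a {\it block} if its projection $U(B)$
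to $Z$ is nonempty and open, $B$ is closed in $U(B)\times K$, and
$$
w(B)=\inf\{\mu(B_z):z\in U(B),\ \mu\in\Phi(z)\}>0.
$$
The set $Z\times K$ is a block. No block is negligible, because $Z$
is a Baire space. Let $\mathbb P$ be the set of all blocks, ordered
by inclusion.

\begin{lemma}
Let $U\subseteq Z$ be nonempty and open, let $E$ be a closed subset
of $U\times K$, and put
$c=\inf\{\mu(E_z):z\in U,\ \mu\in\Phi(z)\}$.

$(a)$ For each $\varepsilon>0$ there are a nonempty open set
$V\subseteq U$ and an open set $O\subseteq K$ such that
$$
E_z\subseteq O\quad\mbox{and}\quad
c\le\mu(E_z)\le\mu(O)<c+\varepsilon
$$
for all $z\in V$ and $\mu\in\Phi(z)$.

$(b)$ For generic $z$, the number $\mu(E_z)$ is the same for all
$\mu\in\Phi(z)$.

$(c)$ The set $E$ is negligible or contains a block.
\end{lemma}

{\bf Proof of Lemma 3.2.} $(a)$ Choose $z_0\in U$ and
$\mu_0\in\Phi(z_0)$ with $\mu_0(E_{z_0})<c+\varepsilon$. The
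regularity of $\mu_0$ and Urysohn's lemma give a nonnegative
$\varphi\in C(K)$ such that $\varphi>1$ on $E_{z_0}$ and
$\mu_0(\varphi)<c+\varepsilon$. Put $O=\{x:\varphi(x)>1\}$.

Since $K$ is compact, the projection of $E\setminus(U\times O)$ is
closed in $U$. So $U_0=\{z\in U:E_z\subseteq O\}$ is an open
neighborhood of $z_0$. By (M) there is a nonempty open
$V\subseteq U_0$ such that $\mu(\varphi)<c+\varepsilon$ for all
$\mu\in\Phi(V)$. It remains to note that $\mu(O)\le\mu(\varphi)$.

$(b)$ Apply $(a)$ to $E\cap(U'\times K)$ for every nonempty open
$U'\subseteq U$. It follows that, for each $z$ in a dense open subset
of $U$, the numbers $\mu(E_z)$ with $\mu\in\Phi(z)$ differ by less
than $\varepsilon$. Now let $\varepsilon$ run through the numbers
$1/n$. For $z\notin U$ the set $E_z$ is empty.

$(c)$ If $E$ contains no block, then the infimum is $0$ in each of
these applications of $(a)$. So for each $n$ there is a dense open
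subset of $U$ on which $\mu(E_z)<1/n$ for all $\mu\in\Phi(z)$.
$\diamondsuit$

\medskip

For a block $B$ put
$$
F(B)=K\setminus\bigcup\{O\subseteq K:\ O\mbox{ is open and }
B\cap(Z\times O)\mbox{ is negligible}\}.
$$

\begin{lemma}
The set $B\setminus(Z\times F(B))$ is negligible for every block $B$,
and $F$ is a support mapping from $\mathbb P$ to $K$.
\end{lemma}

{\bf Proof of Lemma 3.3.} Fix $\varepsilon>0$ and a nonempty open
$U\subseteq Z$. Lemma 3.2$(a)$, applied to $U\times F(B)$, gives a
nonempty open $V\subseteq U$ and an open $O\supseteq F(B)$ such that
$\mu(O\setminus F(B))<\varepsilon$ for all $\mu\in\Phi(V)$.

The compact set $K\setminus O$ is covered by finitely many of the
open sets in the definition of $F(B)$. So $B\setminus(Z\times O)$ is
negligible. Consequently, for generic $z\in V$,
$$
\mu(B_z\setminus F(B))<\varepsilon\quad\mbox{for all }\mu\in\Phi(z).
$$
By the Banach category theorem this holds for generic $z\in Z$.
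Taking $\varepsilon=1/n$ for all $n$ proves the first assertion. As
$B$ is not negligible, it also shows that $F(B)\ne\emptyset$.

Property (F1) is immediate. Suppose that an open set $O$ meets
$F(B)$. Choose an open set $O'$ which meets $F(B)$ and satisfies
$\overline{O'}\subseteq O$. The set $B\cap(Z\times\overline{O'})$ is
closed in $U(B)\times K$ and is not negligible. By Lemma 3.2$(c)$ it
contains a block $B'$. Then $F(B')\subseteq\overline{O'}\subseteq O$,
which gives (F2). $\diamondsuit$

\medskip

A family $(B_i:i\in I)$ of blocks is {\it almost disjoint} if
$B_i\cap B_j$ is negligible whenever $i\ne j$. For such a family and
$k\ge1$ put $I_k=\{i\in I:w(B_i)>1/k\}$. Then $I=\bigcup_kI_k$.

\begin{lemma}
Let $(B_i:i\in I)$ be an almost disjoint family of blocks.

$(a)$ Each point of $Z$ lies in $U(B_i)$ for fewer than $k$ indices
$i\in I_k$, and hence for at most countably many $i\in I$.

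$(b)$ For each $k$, every nonempty open $U\subseteq Z$ has a nonempty
open subset $V$ which is contained in $U(B_i)$ for finitely many
$i\in I_k$ and is disjoint from $U(B_i)$ for all other $i\in I_k$.

$(c)$ If $M_i\subseteq U(B_i)$ is meagre for each $i\in I$, then
$\bigcup_{i\in I}M_i$ is meagre.
\end{lemma}

{\bf Proof of Lemma 3.4.} $(a)$ Suppose that the sets $U(B_i)$ have a
common point for $k$ distinct indices $i\in I_k$. Their intersection
is nonempty and open, so it is not meagre. It therefore contains a
point $z$ such that, for $\mu\in\Phi(z)$, the $k$ sets $(B_i)_z$ have
pairwise $\mu$-null intersections. Each of them has measure greater
than $1/k$, which contradicts $\mu(K)=1$.

$(b)$ By $(a)$ there is a point of $U$ which lies in $U(B_i)$ for the
greatest possible number of indices $i\in I_k$. Let $J$ be the set of
these indices and put $V=U\cap\bigcap_{i\in J}U(B_i)$. By maximality,
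$V$ misses $U(B_i)$ for every $i\in I_k\setminus J$.

$(c)$ The set $\bigcup_{i\in I_k}M_i$ is meagre in each $V$ given by
$(b)$. By the Banach category theorem it is meagre in $Z$. Now take
the union over $k$. $\diamondsuit$

\begin{lemma}
Let $(B_i:i\in I)$ be an almost disjoint family of blocks contained
in a block $B$. Suppose that every block contained in $B$ has a
non-negligible intersection with some $B_i$. Then
$B\setminus\bigcup_iB_i$ is negligible.
\end{lemma}

{\bf Proof of Lemma 3.5.} Fix $\varepsilon>0$ and put
$A^k=\bigcup_{i\in I_k}B_i$. If $V$ is as in Lemma 3.4$(b)$, then
$A^k\cap(V\times K)$ is closed in $V\times K$, so Lemma 3.2$(a)$
applies to it. Thus every nonempty open subset of $Z$ contains a
nonempty open set $W$ for which there is an open $O^k_W\subseteq K$
with
$$
A^k_z\subseteq O^k_W\quad\mbox{and}\quad
\mu(O^k_W\setminus A^k_z)<2^{-k}\varepsilon
\qquad(z\in W,\ \mu\in\Phi(z)).
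$$
Let $\mathcal W_k$ be a maximal disjoint family of such sets $W$. Its
union is dense in $Z$. Put
$$
H^k=\bigcup_{W\in\mathcal W_k}(W\times O^k_W),\qquad
E=B\setminus\bigcup_{k\ge1}H^k.
$$
The sets $H^k$ are open, so $E$ is closed in $U(B)\times K$.

For $i\in I_k$ the set $E\cap B_i$ projects into the nowhere dense
set $Z\setminus\bigcup\mathcal W_k$, and so it is negligible. By our
assumption $E$ contains no block. By Lemma 3.2$(c)$, $E$ is
negligible. Finally,
$$
B_z\setminus\bigcup_{i\in I}(B_i)_z\subseteq
E_z\cup\bigcup_{k\ge1}(H^k_z\setminus A^k_z),
$$
and these sets are Borel by Lemma 3.4$(a)$. For generic $z$ the
right-hand side has measure at most $\varepsilon$ for all
$\mu\in\Phi(z)$. Taking $\varepsilon=1/n$ for all $n$ finishes the
proof of the lemma. $\diamondsuit$

\medskip

We return to the theorem. By Lemma 3.3 and Proposition 2.1 there is a
$\mathbb P$-tree with labels $B_t$ and root labelled $Z\times K$ such
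that $\bigcap_nF(B_{t_n})$ is a singleton for every infinite branch.

We thin out this tree. Let $T_0$ consist of the root. For each
$t\in T_n$ choose, by Zorn's lemma, a maximal set $I(t)$ of immediate
successors of $t$ whose labels form an almost disjoint family. Put
$T_{n+1}=\bigcup_{t\in T_n}I(t)$. By induction, each family
$(B_t:t\in T_n)$ is almost disjoint.

Let $t\in T_n$. Any block contained in $B_t$ contains the label of an
immediate successor of $t$. By maximality it therefore has a
non-negligible intersection with $B_s$ for some $s\in I(t)$. So
$B_t\setminus\bigcup_{s\in I(t)}B_s$ is negligible by Lemma 3.5.

We claim that, for generic $z$, the following statements hold
simultaneously for all $n$, all $t\in T_n$ and all
$\mu,\nu\in\Phi(z)$:
\begin{itemize}
\item[$(i)$] $\mu((B_t)_z)=\nu((B_t)_z)$;
\item[$(ii)$] $\mu((B_t)_z\setminus F(B_t))=0$;
\item[$(iii)$]
$\mu\bigl((B_t)_z\setminus\bigcup_{s\in I(t)}(B_s)_z\bigr)=0$;
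\item[$(iv)$] $\mu((B_t)_z\cap(B_{t'})_z)=0$ for all
$t'\in T_n\setminus\{t\}$.
\end{itemize}
Fix $t\in T_n$. By Lemma 3.2$(b)$, Lemma 3.3 and the preceding
paragraph, statements $(i)$--$(iii)$ fail only on a meagre subset of
$U(B_t)$. For each $t'$, the equality in $(iv)$ fails only on a
meagre subset of $U(B_t)\cap U(B_{t'})$. By Lemma 3.4$(c)$ the union
of these sets over $t'$ is a meagre subset of $U(B_t)$. A second
application of Lemma 3.4$(c)$ allows us to take the union over
$t\in T_n$. Taking the union over $n$ proves the claim.

Fix such a point $z$, measures $\mu,\nu\in\Phi(z)$ and a function
$\varphi\in C(K)$. On each level only countably many sets $(B_t)_z$
are nonempty, by Lemma 3.4$(a)$. By $(iii)$, $(iv)$ and induction,
they form a partition of $K$ up to null sets, both for $\mu$ and for
$\nu$. By $(i)$ and $(ii)$, the restrictions of $\mu$ and $\nu$ to
$(B_t)_z$ have equal mass and are carried by $F(B_t)$. Hence
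$$
|\mu(\varphi)-\nu(\varphi)|\le
\sum_{t\in T_n}\omega_\varphi(F(B_t))\,\mu((B_t)_z)=\int h_n\,d\mu,
$$
where
$$
h_n=\sum_{t\in T_n}\omega_\varphi(F(B_t))\,\chi_{(B_t)_z}.
$$

For $\mu$-almost every $x\in K$ and every $n$ there is exactly one
$t_n\in T_n$ with $x\in(B_{t_n})_z$. The label of the predecessor of
$t_{n+1}$ contains $B_{t_{n+1}}$, so this predecessor is $t_n$. Thus
$(t_n)$ is an infinite branch, and the compact sets $F(B_{t_n})$
decrease to a single point. It follows that
$$
h_n(x)=\omega_\varphi(F(B_{t_n}))\to0.
$$
Also $0\le h_n\le2\|\varphi\|$ almost everywhere. The dominated
convergence theorem gives $\mu(\varphi)=\nu(\varphi)$. Since
$\varphi$ was arbitrary, $\mu=\nu$. So $\Phi(z)$ is a singleton for
generic $z$. $\diamondsuit$

\begin{corollary}
A compact space $K$ is a Stegall compact if and only if
$(C(K)^*,w^*)\in\mathcal S$. In this case $C(K)$ and all its closed
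subspaces are weak Asplund spaces.
\end{corollary}

{\bf Proof.} The space $K$ embeds into $(C(K)^*,w^*)$, which gives
one implication. Conversely, let $K\in\mathcal S$. The unit ball of
$C(K)^*$ is the image of $P(K)\times P(K)\times[0,1]$ under the
continuous mapping
$(\mu,\nu,\lambda)\mapsto\lambda\mu-(1-\lambda)\nu$. By Theorem 3.1
it belongs to $\mathcal S$. The whole dual is a countable union of
closed multiples of this ball, so it belongs to $\mathcal S$ too.
$\diamondsuit$

\begin{corollary}
Let $X$ be a Banach space and let $K\subseteq(X^*,w^*)$ be a Stegall
compact. Then the weak$^*$ closed convex hull of $K$ is a Stegall
compact. If, in addition, $x\mapsto\sup_{x^*\in K}|x^*(x)|$ is an
equivalent norm on $X$, then $X$ is weak Asplund.
\end{corollary}

{\bf Proof.} The hull is the image of $P(K)$ under the continuous
barycenter mapping. Under the additional assumption, $X$ is
isomorphic to a closed subspace of $C(K)$. $\diamondsuit$

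\section{The fragmentability of Stegall compacta}

In the {\it fragmenting game} on a space $K$, two players $\Sigma$
and $\Omega$ choose nonempty sets
$A_0\supseteq A_0'\supseteq A_1\supseteq A_1'\supseteq\dots$ in $K$.
The set $A_n$ is chosen by $\Sigma$, and $\Omega$ replies with a
relatively open subset $A_n'$ of $A_n$. The player $\Omega$ wins if
$\bigcap_nA_n$ has at most one point. By a theorem of Kenderov and
Moors \cite{KM}, $K$ is fragmentable if and only if $\Omega$ has a
winning strategy.

A set $a$ of countable subsets of a nonempty set $H$ is
{\it stationary in $H$} if for every function $g:H^{<\omega}\to H$
some member of $a$ is closed under $g$. In this case $H=\bigcup a$.
We need three standard facts \cite[Chapter 2]{L}.
\begin{itemize}
\item The non-stationary sets form an ideal. For each $h\in H$ this
ideal contains the set of all countable $N\subseteq H$ with
$h\notin N$.
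\item Every choice function on a stationary set is constant on a
subset which is stationary in $H$ (the pressing down lemma).
\item If $a$ is stationary in $H$ and $\emptyset\ne H'\subseteq H$,
then $\{N\cap H':N\in a\}$ is stationary in $H'$.
\end{itemize}

The first step requires no additional axioms.

\begin{proposition}
Let $K$ be a non-fragmentable space. Let $H$ consist of all open
subsets of $K$ and all families of open subsets of $K$. Let $S$ be
the set of all countable $M\subseteq H$ for which there is a
two-point set $D\subseteq K$ with the following property:
\begin{itemize}
\item[$(*)$] if $\mathcal U\in M$ is a family of open sets and
$D\cap\bigcup\mathcal U\ne\emptyset$, then $D\subseteq O$ for some
$O\in\mathcal U\cap M$.
\end{itemize}
Then $S$ is stationary in $H$.
\end{proposition}

{\bf Proof.} Fix $g:H^{<\omega}\to H$. Fix also an enumeration
$(i_n,j_n)$ of $\omega\times\omega$ with $i_n\le n$. We describe a
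strategy for $\Omega$. During the play it builds nonempty countable
sets $M_0\subseteq M_1\subseteq\dots\subseteq H$, each closed under
$g$ and each enumerated by $\omega$. The set $M_0$ is fixed in
advance.

After the move $A_n$, the player $\Omega$ examines the element of
$M_{i_n}$ with number $j_n$. Suppose that it is a family $\mathcal U$
of open sets whose union meets $A_n$. Then $\Omega$ picks
$O\in\mathcal U$ meeting $A_n$, plays $A_n'=A_n\cap O$, and lets
$M_{n+1}$ be the closure of $M_n\cup\{O\}$ under $g$. In every other
case $A_n'=A_n$ and $M_{n+1}=M_n$.

This strategy is not winning. So for some play which follows it, the
set $\bigcap_nA_n$ contains a two-point set $D$. The set
$M=\bigcup_nM_n$ is countable and closed under $g$. Every family
$\mathcal U\in M$ was examined at some step $n$. If its union meets
$D$, then it meets $A_n$, and the set $O\in\mathcal U\cap M$ picked
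at that step contains $D$. Hence $M\in S$. $\diamondsuit$

\medskip

Let $\delta$ be a Woodin cardinal. The {\it countable stationary
tower} $\mathbb Q_{<\delta}$ consists of all sets $a\in V_\delta$ of
countable sets such that $a$ is stationary in $\bigcup a$. The
relation $b\le a$ means that $\bigcup a\subseteq\bigcup b$ and
$N\cap\bigcup a\in a$ for every $N\in b$.

We use Woodin's theorem that the ultrapower of the universe by a
generic filter $G\subseteq\mathbb Q_{<\delta}$ is well-founded
\cite[Section 2.7]{L}. In particular, the generic extension contains
no sequence of ordinal-valued functions $f_n$ from the ground model,
with domains $a_n\in G$, such that
$$
a_{n+1}\le a_n\quad\mbox{and}\quad
f_{n+1}(N)<f_n\Bigl(N\cap\bigcup a_n\Bigr)
\quad\mbox{for all }n\mbox{ and all }N\in a_{n+1}.
$$
The next proposition is the usual rank argument for well-founded
generic ultrapowers (compare \cite{GJM}).

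\begin{proposition}
Let $\delta$ be a Woodin cardinal. Let
$\mathbb P\subseteq\mathbb Q_{<\delta}$ be dense in
$\mathbb Q_{<\delta}$ below each of its own members. Then every
$\mathbb P$-tree with labels $a_t$ has an infinite branch $(t_n)$ for
which there are sets $N_n\in a_{t_n}$ with
$N_{n+1}\cap\bigcup a_{t_n}=N_n$ for all $n$.
\end{proposition}

{\bf Proof.} Consider the pairs $(t,N)$, where $t$ is a node and
$N\in a_t$. Write $(s,N')\prec(t,N)$ if $s$ is an immediate successor
of $t$ and $N'\cap\bigcup a_t=N$. An infinite $\prec$-decreasing
sequence can be extended back to the root by taking intersections,
and it then gives the required branch and sets. So if the conclusion
fails, $\prec$ is well-founded and has an ordinal-valued rank
function $r$.

Let $G$ be a generic filter containing the label of the root. For
every node $t$, the labels of its immediate successors are dense in
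$\mathbb Q_{<\delta}$ below $a_t$. Hence the generic extension
contains a branch $(t_n)$ with $a_{t_n}\in G$ for all $n$. The
functions $f_n(N)=r(t_n,N)$, $N\in a_{t_n}$, contradict Woodin's
theorem. $\diamondsuit$

\begin{theorem}
Let $\delta$ be a Woodin cardinal and let $K$ be a Stegall compact
with $|K|<\delta$. Then $K$ is fragmentable.
\end{theorem}

{\bf Proof.} Suppose that $K$ is not fragmentable, and take $H$ and
$S$ from Proposition 4.1. We may assume that the underlying set of
$K$ lies in $V_\delta$. Since $\delta$ is inaccessible,
$S\in\mathbb Q_{<\delta}$. For each $M\in S$ fix a two-point set
$D_M$ satisfying $(*)$. For $a\le S$ and $N\in a$ put
$D_N=D_{N\cap H}$.

For $a\le S$ let $\mathcal U_a$ be the family of all open
$O\subseteq K$ such that $\{N\in a:D_N\subseteq O\}$ is not
stationary in $\bigcup a$. Note that $\mathcal U_a\in H$. Put
$$
F(a)=K\setminus\bigcup\mathcal U_a,\qquad
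a'=\{N\in a:D_N\subseteq F(a)\}.
$$

We show that $a\setminus a'$ is not stationary in $\bigcup a$.
Otherwise the set of all $N\in a\setminus a'$ with
$\mathcal U_a\in N$ is stationary. For each such $N$, property $(*)$
gives $O_N\in\mathcal U_a\cap N$ with $D_N\subseteq O_N$. By the
pressing down lemma, $O_N$ is one and the same set $O$ for
stationarily many $N$. This contradicts $O\in\mathcal U_a$.

It follows that $a'\in\mathbb Q_{<\delta}$, $a'\le a$ and
$\mathcal U_{a'}=\mathcal U_a$. So the set
$$
\mathbb P=\{a\le S:\ D_N\subseteq F(a)\mbox{ for all }N\in a\}
$$
contains $a'$ for every $a\le S$, and it is dense below $S$.

Next we check that $F$ is a support mapping from $\mathbb P$ to $K$.
Its values are closed and nonempty. If $b\le a$, then
$\mathcal U_a\subseteq\mathcal U_b$, because projections of
stationary sets are stationary. This gives (F1).

Suppose that an open set $O$ meets $F(a)$. Choose an open set $O'$
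which meets $F(a)$ and satisfies $\overline{O'}\subseteq O$. Then
$O'\notin\mathcal U_a$, so $b=\{N\in a:D_N\subseteq O'\}$ is
stationary in $\bigcup a$. Clearly
$K\setminus\overline{O'}\in\mathcal U_b$. Hence $b'\in\mathbb P$,
$b'\le a$ and $F(b')=F(b)\subseteq O$. This gives (F2).

Take a $\mathbb P$-tree as in Proposition 2.1, and then a branch
$(t_n)$ and sets $N_n$ as in Proposition 4.2. The set $M=N_n\cap H$
does not depend on $n$. Therefore $D_M\subseteq F(a_{t_n})$ for every
$n$. But $D_M$ has two points, while $\bigcap_nF(a_{t_n})$ is a
singleton. $\diamondsuit$

\begin{corollary}
Assume that there is a proper class of Woodin cardinals. Then a
compact space is a Stegall compact if and only if it is fragmentable.
For a Banach space $X$, the space $(X^*,w^*)$ belongs to $\mathcal S$
if and only if it is fragmentable.
\end{corollary}

{\bf Proof.} The first equivalence follows from Theorem 4.3. For the
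second, apply the first to the unit ball of $X^*$. $\diamondsuit$

\medskip

In the constructible universe both equivalences fail, by
\cite{NP,KMS}. Together with Corollary 4.4 this gives the following.

\begin{corollary}
If ZFC is consistent with a proper class of Woodin cardinals, then
each of the two equivalences in Corollary 4.4 is independent of ZFC.
\end{corollary}

\end{document}
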